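\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\MDS}{\textsc{Mixed Dominating Set}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Pathwidth Lower Bound\\ for Mixed Dominating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dublois, Lampis and Paschos proved that, under the Strong Exponential Time Hypothesis (SETH), \MDS{} has no $O^*((5-\eps)^{pw})$-time algorithm, where $pw$ is the pathwidth. We give a short, self-contained proof. Our graph consists of bare paths and a single kind of clause gadget, and one double count shows that the paths encode an assignment. No normal form for solutions, consistency gadget, or analysis of local configurations is needed. With a small addition, the reduction also accepts CNF formulas of unbounded width, so the lower bound survives the recent refutation of the fixed-width SETH.
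\end{abstract}

\section{Introduction}

In \MDS{} we are given a graph and an integer $k$. The question is whether there is a set $S$ of at most $k$ vertices and edges such that every other vertex and edge is adjacent or incident to a member of $S$. The notion goes back to \citet{Alavi77}.

For the parameters treewidth and pathwidth, \citet{Jain17} obtained running times $O^*(6^{tw})$ and $O^*(5^{pw})$.\footnote{The notation $O^*$ hides factors polynomial in the size of the input.} \citet{DLP21} lowered the former to $O^*(5^{tw})$ by combining results of \citet{Madathil19} and \citet{BL16}. Their main theorem on these parameters is that the base $5$ is optimal under the SETH, already for pathwidth. This theorem is our subject; their paper also gives branching algorithms, which we do not discuss. We know of no other proof of it. In particular, the study of domination in subdivided graphs by \citet{HM26} cites it for the case of mixed domination.

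The proof of \citet{DLP21} represents a five-valued variable by a long path on which a solution should follow one of five periodic patterns. To enforce this, it attaches twelve consistency gadgets to every section of every path, in addition to a checker gadget for each constraint. The analysis puts the solution in a normal form and bounds a half-integral cost gadget by gadget. It then determines which of the five patterns may follow which, and applies the pigeonhole principle twice.

\subsubsection*{Our results:}

(i) We give a simpler proof of the same theorem (Theorem~\ref{thm:main}). The point is that the paths need no gadgets to keep them consistent. A vertex or edge of a path dominates at most five of the path's vertices and edges, and we arrange that anything off the paths dominates at most three. One inequality then shows that a small solution has only $O(n)$ irregularities, where $n$ is the number of paths. Away from these, the solution takes exactly every fifth element of each path.

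(ii) We show that an $O^*((5-\eps)^{pw})$ algorithm would beat exhaustive search for CNF-SAT with clauses of \emph{unbounded} width (Theorem~\ref{thm:cnf}). This matters because preprints of October 2026 by OpenAI and by Anthropic solve $q$-SAT in subexponential time for every fixed $q$; see \citet{Gaspers26} for a proof and references. The fixed-width SETH, which \citet{DLP21} assume, is therefore false, and the content of their theorem lies in its reduction. We make no use of the refutation. It is not known to extend to unbounded width \citep[Section~8.3]{Kundu26}.

Several ingredients are borrowed. From \citet{DLP21} we keep the five periodic patterns, the layout with one constraint per section, and the use of many twins to force a vertex to be covered. Periodic patterns on paths, and the idea of repeating the formula until one copy is read consistently, come from \citet{LMS18}; \citet{BL16} use them for distance domination. Starting from variables with a larger domain follows \citet{Lampis20}. Our contribution is the clause gadget and the count that it makes possible.

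\section{Preliminaries}

We use the standard definition of pathwidth \citep{Cygan15}. The \emph{width} of a formula is the largest number of literals in a clause. The SETH \citep{IP01} asserts that for every $\delta>0$ there is a $q$ such that satisfiability of CNF formulas of width $q$ on $\nu$ variables cannot be decided in time $O^*((2-\delta)^\nu)$.

An \emph{element} of a graph is a vertex or an edge. A vertex \emph{covers} itself, and an edge covers its two endpoints. Two elements \emph{dominate} each other if they cover a common vertex or are adjacent vertices. A set $S$ of elements is a \emph{mixed dominating set} if every element is dominated by a member of $S$. Equivalently:
\begin{itemize}
\item[(D1)] every edge has an endpoint covered by $S$, and
\item[(D2)] every vertex not covered by $S$ has a neighbor in $S$.
\end{itemize}

We number the elements of a path $1,2,3,\dots$ in their natural order, so that vertices are odd and edges are even. Two elements of a path dominate each other exactly when their numbers differ by at most $2$. The \emph{residue} of an element is its number modulo $5$.

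\section{Pathwidth}\label{sec:main}

We reduce from the satisfiability of \emph{quinary formulas}. These are conjunctions of clauses over variables $x_1,\dots,x_n$ with values in $\mathbb Z_5$, where a clause is a disjunction of literals of the form $x_i=b$. The following lemma is the usual grouping of variables, as in \citet[Theorem~3.1]{Lampis20}. We include its proof.

\begin{lemma}\label{lem:group}
For every $\eps\in(0,1]$ there are $\delta>0$ and an integer $p$ with the following property. For each fixed $q$, a CNF formula of width $q$ on $\nu$ variables can be turned in polynomial time into an equisatisfiable quinary formula of width at most $4pq$ on $n$ variables, where $(5-\eps)^n=O((2-\delta)^\nu)$.
\end{lemma}

\begin{proof}
Choose $p$ with $(5-\eps)^p\le 5^p/2$ and let $t=\lfloor\log_2 5^p\rfloor$, so that $(5-\eps)^p<2^t\le5^p$. Define $\delta>0$ by $2-\delta=(5-\eps)^{p/t}$. Split the Boolean variables into $\lceil\nu/t\rceil$ groups of size at most $t$, and represent each group by $p$ quinary variables through a fixed surjection $\mathbb Z_5^p\to\{0,1\}^t$. Then $n=p\lceil \nu/t\rceil$ satisfies the stated bound.

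Each Boolean clause becomes a condition on at most $pq$ quinary variables. A condition on $h$ quinary variables is a conjunction of at most $5^h$ clauses of width $4h$: for each assignment that violates it, take the clause of all literals on these variables that are false under that assignment.
\end{proof}

The plan is to give each variable a path, on which the value $b$ is expressed by selecting the elements of residue $b$. A clause gadget forces the solution to select a vertex $w$ for one of its literals. The budget then leaves a neighbor $y$ of $w$ uncovered, which forces an edge of the right residue into the solution.

\subsubsection*{Construction}

Let $\varphi$ be a quinary formula of width $r$ with $n$ variables and nonempty clauses $c_0,\dots,c_{m-1}$. Put $N=15nm$. We build a graph $G$ and a budget $k$ as follows (see Figure~\ref{fig:block}).

\begin{enumerate}
\item Take paths $P_1,\dots,P_n$ with $6N$ vertices each. Their vertices and edges are the \emph{path elements}, and each path has $12N-1$ of them. Divide each path into consecutive \emph{pieces} $0,\dots,N-1$ of six vertices. The five edges inside piece $j$ have numbers $12j+2,12j+4,\dots,12j+10$, so there is one of each residue.

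\item For each $j\in\{0,\dots,N-1\}$ and each literal $x_i=b$ of $c_{j\bmod m}$, add two new adjacent vertices $w$ and $y$. Join $y$ to both endpoints of the edge of residue $b$ in piece $j$ of $P_i$. Let $W_j$ and $Y_j$ be the sets of vertices $w$ and $y$ added for $j$, and let $W$ and $Y$ be their unions over all $j$. Set
\[
k=|W|+n\left(\tfrac{12N}{5}+2\right).
\]

\item For each $j$, add an independent set $T_j$ of $k+1$ vertices, all adjacent to all of $W_j$.
\end{enumerate}

The construction takes polynomial time. \emph{Block} $j$ consists of piece $j$ of every path, together with $Y_j$, $W_j$ and $T_j$. We divide the blocks into $15n$ \emph{rounds} of $m$ consecutive blocks, and regard each round as an induced subgraph. The rounds are disjoint. Each meets every $P_i$ in a subpath and has one block for every clause.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.85,yscale=0.8,
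  vtx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6pt},
  sel/.style={circle,draw,fill=black,inner sep=0pt,minimum size=6pt}]
\draw (-0.6,0)--(5.6,0);
\draw (7.4,0)--(13.6,0);
\draw[line width=2.2pt] (1,0)--(2,0);
\draw[line width=2.2pt] (8,0)--(9,0);
\draw[line width=2.2pt] (13,0)--(13.6,0);
\draw (1,0)--(1.5,1)--(2,0);
\draw (1.5,1)--(1.5,2);
\draw (11,0)--(11.5,1)--(12,0);
\draw[line width=2.2pt] (11.5,1)--(11.5,2);
\foreach \h in {1.4,2.0,3.0}{\draw (1.5,2)--(6.5,\h)--(11.5,2);}
\foreach \h in {1.4,2.0,3.0}{\node[vtx] at (6.5,\h){};}
\node at (6.5,2.62){$\vdots$};
\node at (6.5,3.5){$T_j$};
\foreach \x in {0,1,2,3,5,8,9,10,12,13}{\node[vtx] at (\x,0){};}
\node[sel] at (4,0){};
\node[sel] at (11,0){};
\node[vtx,label=left:$y$] at (1.5,1){};
\node[sel,label=left:$w$] at (1.5,2){};
\node[vtx,label=right:$y'$] at (11.5,1){};
\node[vtx,label=right:$w'$] at (11.5,2){};
\foreach \x/\b in {0.5/2,1.5/4,2.5/1,3.5/3,4.5/0,8.5/2,9.5/4,10.5/1,11.5/3,12.5/0}
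  {\node at (\x,-0.4){\scriptsize $\b$};}
\node at (-1.1,0){$P_1$};
\node at (14.1,0){$P_2$};
\end{tikzpicture}
\caption{A block for the clause $(x_1=4)\vee(x_2=3)$, with path edges labeled by their residues. Black vertices and thick edges form the solution for $x_1=4$, $x_2=2$.}
\label{fig:block}
\end{figure}

\begin{lemma}\label{lem:forward}
If $\varphi$ is satisfiable, then $G$ has a mixed dominating set of size at most $k$.
\end{lemma}

\begin{proof}
Let $(\alpha_1,\dots,\alpha_n)$ be a satisfying assignment. On $P_i$ select the two end vertices and all elements of residue $\alpha_i$. These are at most $12N/5+2$ elements, and they dominate $P_i$. In each block choose one true literal and select its vertex $w$. For every other literal of the block, select the edge $wy$. In total we select at most $k$ elements.

All of $W$ is covered, so $W$ and the edges incident to it are dominated. The selected vertex of $W_j$ dominates $T_j$ and its neighbor in $Y_j$, and the other vertices of $Y_j$ are covered. It remains to check the two edges from a vertex $y$ to a path. If the literal of $y$ was not chosen, then $y$ is covered. If it was chosen, it is true, so the path edge joining the other endpoints of these two edges is selected.
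\end{proof}

\begin{lemma}\label{lem:backward}
If $G$ has a mixed dominating set $S$ of size at most $k$, then $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Throughout, ``covered'' means covered by $S$.

\smallskip\noindent\textbf{Step 1: Pay for $W$.}
The set $T_j$ is independent and larger than $S$, so one of its vertices is uncovered. By (D1) all of $W_j$ is covered, and by (D2) some vertex of $W_j$ belongs to $S$. For each $w\in W$, \emph{reserve} one member of $S$ that covers $w$, taking $w$ itself if $w\in S$. Since $W$ is independent, exactly $|W|$ elements are reserved. Since $W$ has no neighbor on the paths, no reserved element dominates a path element.

\smallskip\noindent\textbf{Step 2: Count.}
Call a member of $S$ a \emph{stray} if it is neither reserved nor a path element. A path element dominates at most five path elements. A stray dominates at most three: a vertex of $Y$ dominates two, an edge from $Y$ to a path at most three, and any other stray none. Let $s$ be the number of strays, and let $d$ be the number of path elements dominated by more than one member of $S$. Counting pairs of a path element and a member of $S$ that dominates it gives
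\[
n(12N-1)+d\;\le\;5(k-|W|)-2s\;=\;n(12N+10)-2s .
\]
Hence $d+2s\le 11n$. A stray covers vertices of $Y$ in at most one round, and there are $15n$ rounds. So we can fix a round in which no path element is dominated more than once and no vertex of $Y$ is covered by a stray.

\smallskip\noindent\textbf{Step 3: Read off an assignment.}
Let $Q_i$ be the subpath of $P_i$ in this round, and let $S_i$ be the set of members of $S$ that dominate some element of $Q_i$. A member of $S_i$ outside $P_i$ would cover a vertex of $Y$ in this round and, by Step~1, would be a stray. So $S_i$ lies on $P_i$. Every element of $Q_i$ is dominated exactly once, so the intervals $[a-2,a+2]$, where $a$ runs over the numbers of the members of $S_i$, partition $Q_i$ when restricted to it. Consecutive members of $S_i$ are therefore exactly $5$ apart, and they all have the same residue $\alpha_i$.

\smallskip\noindent\textbf{Step 4: Check the clauses.}
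Take any clause, its block $j$ in this round, and a vertex $w\in W_j\cap S$. Let $x_i=b$ be the literal of $w$, let $y$ be its neighbor in $Y_j$, and let $e$ be the path edge to whose endpoints $y$ is joined. The only element covering $y$ that could be reserved is $wy$, but we reserved $w$ instead. No stray or path element covers $y$ either, so $y$ is uncovered.

By (D1), both endpoints of $e$ are covered, necessarily by members of $S_i$. The numbers of these members are within $2$ of the number of $e$ and are congruent modulo $5$, so they are equal. A single member of $S_i$ thus covers both endpoints, and it must be $e$. Hence $\alpha_i=b$, and $(\alpha_1,\dots,\alpha_n)$ satisfies the clause.
\end{proof}

\begin{lemma}\label{lem:width}
A path decomposition of $G$ of width at most $n+2r$ can be constructed in polynomial time.
\end{lemma}

\begin{proof}
Process the blocks in order. During block $j$, every bag contains $W_j\cup Y_j$ and a current vertex of each path, initially the first vertex of piece $j$. First add and remove the vertices of $T_j$ one at a time. Then advance along each path in turn, adding the successor of the current vertex and removing the current vertex, until the next piece or the end of the path is reached. Every edge appears in a bag, every vertex lies in consecutive bags, and no bag has more than $n+2r+1$ vertices.
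\end{proof}

These lemmas give the theorem of \citet{DLP21}.

\begin{theorem}\label{thm:main}
Under the SETH, there is no $\eps>0$ for which \MDS{} can be solved in time $O^*((5-\eps)^{pw})$, even if a path decomposition of width $pw$ is given with the input.
\end{theorem}

\begin{proof}
Suppose that such an algorithm exists. We may assume $\eps\le1$; take $\delta$ and $p$ from Lemma~\ref{lem:group}. For any fixed $q$, turn a CNF formula of width $q$ on $\nu$ variables into a quinary formula, and then into an instance $(G,k)$. By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, running the algorithm on $(G,k)$ decides satisfiability. By Lemma~\ref{lem:width} it takes time $O^*((5-\eps)^{n+8pq})=O^*((2-\delta)^\nu)$. As $\delta$ does not depend on $q$, this contradicts the SETH.
\end{proof}

\section{Clauses of Unbounded Width}

This section is not needed for Theorem~\ref{thm:main}. We split long clauses in the textbook way, and observe that the auxiliary variables need no paths.

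\begin{theorem}\label{thm:cnf}
If \MDS{} can be solved in time $O^*((5-\eps)^{pw})$ for some $\eps>0$, given a path decomposition of width $pw$, then for some $\delta>0$ the satisfiability of arbitrary CNF formulas on $\nu$ variables can be decided in time $O^*((2-\delta)^\nu)$.
\end{theorem}

\begin{proof}
Assume $\eps\le 1$, and represent the Boolean variables by $n$ quinary variables as in the proof of Lemma~\ref{lem:group}, with the same $p$ and $\delta$. Replace each clause $\ell_1\vee\dots\vee\ell_h$ by the conditions
\[
\neg z_{g-1}\vee\ell_g\vee z_g\qquad(g=1,\dots,h),
\]
where $z_1,\dots,z_{h-1}$ are fresh Boolean variables and the terms $\neg z_0$ and $z_h$ are omitted. Some choice of the fresh variables meets these conditions if and only if some $\ell_g$ is true. Write $\ell_g$ as a conjunction of at most $5^p$ quinary clauses of width $4p$, and add the Boolean literals of the $g$th condition to each of them. Listing the clauses in order gives an equisatisfiable formula $\varphi$ of width $r\le4p+2$. All occurrences of a fresh variable lie within $K=2\cdot5^p$ consecutive clauses.

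Build $(G,k)$ as in Section~\ref{sec:main}, with a pair $w,y$ for every literal of every block, and with one change. The vertex $y$ of a Boolean literal is not joined to a path. Instead, it is joined to the vertices $y$ of the opposite literal in the same round.

If $\varphi$ is satisfiable, use the selection of Lemma~\ref{lem:forward}. Every new edge has an endpoint whose literal is false and hence not chosen. That endpoint is covered, so the new edges are dominated too.

Conversely, the new edges avoid $W$, dominate no path element, and stay within one round. Steps 1--3 of the proof of Lemma~\ref{lem:backward} therefore hold unchanged. Step 4 finds in every clause a literal whose vertex $y$ in the fixed round is uncovered, and shows that it is true under $(\alpha_1,\dots,\alpha_n)$ if it is quinary. By (D1), no two of the Boolean literals found are opposite. We can make them all true, so $\varphi$ is satisfiable.

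Finally, in the decomposition of Lemma~\ref{lem:width}, keep $W_j\cup Y_j$ in the bags during blocks $j,\dots,j+K-1$. This accounts for the new edges and gives width at most $n+2rK$. Since $r$ and $K$ are bounded in terms of $\eps$ alone, the running time is $O^*((5-\eps)^n)=O^*((2-\delta)^\nu)$.
\end{proof}

\section{Conclusion}

The base $5$ in the lower bound for \MDS{} is the number of elements that one element of a path dominates, and counting these elements is enough to prove it. The same count shows that the $O^*(5^{tw})$ algorithm has the optimal base unless general CNF-SAT can be solved exponentially faster than by exhaustive search.

A natural next step is to assume only the primal pathwidth SETH of \citet{Lampis24}. Our reduction does not give this, because each of its paths stores one value from beginning to end. It would be interesting to find an equally short argument in which a path can be reused for a new variable.

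\end{document}
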